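\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\m}{\mathfrak m}

\title{A Short Proof of the Sharp Lower Bound on the F-pure Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt: a geometrically reduced form of degree $d\geq 2$ in characteristic $p$ has $F$-pure threshold at least $\frac{1}{d-1}$, with equality exactly when $d-1$ is a power $q$ of $p$ and the form lies in $\m^{[q]}$. The proof expands the form at one smooth point and compares the terms of low degree in one identity. It needs no reduction to two variables.
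\end{abstract}

\maketitle

\section{Introduction}

How singular can a reduced form of degree $d$ be, over a field of characteristic $p$? The \emph{$F$-pure threshold} makes the question precise, since it assigns smaller numbers to worse singularities. Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt found a sharp lower bound for this number and identified the forms attaining it, which for $d>2$ they call \textbf{extremal singularities}. This note gives a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KKP}}]\label{main}
Let $k$ be a field of characteristic $p>0$, and let $f\in k[x_1,\dots,x_n]$ be a form of degree $d\geq 2$ that is geometrically reduced, that is, squarefree over $\bar k$. Then
\[
\fpt(f)\geq \frac{1}{d-1}.
\]
The two sides are equal if and only if $d-1$ is a power $q=p^e$, $e\geq 0$, and $f\in\langle x_1^q,\dots,x_n^q\rangle$.
\end{theorem}

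Theorem \ref{main} combines Theorem \ref{bound}, which gives the bound and restricts the \emph{degrees} in which it is attained, with Theorem \ref{forms}, which identifies the \emph{forms}. The difficulty lies in the restriction on degrees, and our idea for it is as follows. Dehomogenize $f$ at a smooth point, to get a polynomial $g$ whose lowest part is a linear form $\ell$. Take a large power $Q$ of $p$, and write $(d-1)N=Q+s$ with $0\leq s<d-1$. If the bound is attained, then $g^N$ consists of a part $v$ of degree about $N$, followed by a long gap. Keeping only the terms of low degree in $(g^N)^{d-1}=g^Qg^s$ leaves
\[
v^{d-1}=\ell^Qg^s.
\]
Because $g$ is squarefree, this forces $s=0$, so $d-1$ divides $Q$.

\subsection{Comparison to the Original Proof}
The proof in \cite[\S 3]{KKP} first passes to binary forms, using a Bertini theorem for reduced schemes. It then compares expressions for two powers of $f$, lying in two different Frobenius powers of $\langle x,y\rangle$. The resulting syzygy allows one factor of $f$ to be cancelled, and a colon computation and a rounding estimate finish the argument. The identity above replaces all of these steps.

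From that proof we keep the choice of an exponent near $Q/(d-1)$, the degree count for the inequality, and the use of unique factorization to exploit reducedness. Our last step, from degrees to forms, is the same as in \cite[\S 4]{KKP}. We do not discuss the classification up to change of coordinates in the second half of that paper.

\subsection{Comparison to Other Work}
Svoray \cite[Proposition 2.11]{Svoray} gives a short proof of the inequality, for all forms other than powers of a linear form, by degenerating to a monomial. That argument also avoids hyperplane sections, but it does not address equality.

After a Bertini reduction, the restriction on degrees can also be deduced from the structure theory of thresholds of binary forms. This theory was developed using Jacobian ideals and base $p$ expansions in \cite{HNWZ}, and using syzygy gaps in \cite{HT}. Baily \cite{Baily} determines when the related bound $1/\operatorname{ord}(f)$ is attained in a regular local ring, again by reducing to dimension two. We use none of these results. Splitting an identity at a gap in its degrees is a familiar device in the study of lacunary polynomials; see \cite{Redei}.

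\section{Background on the $F$-pure Threshold}

Throughout, $k$ is a field of characteristic $p>0$, the letter $N$ denotes a natural number, and $Q$ denotes a power of $p$, possibly $1$. We write $\m=\langle x_1,\dots,x_n\rangle$ and $\m^{[Q]}=\langle x_1^Q,\dots,x_n^Q\rangle$. The $F$-pure threshold is due to Takagi and Watanabe \cite{TW}; we use the formulation in \cite[Definition 2.1]{KKP}.

\begin{definition}
The \textbf{$F$-pure threshold} of a nonzero polynomial $f\in\m$ is
\[
\fpt(f)=\inf\left\{\frac NQ \ \bigg|\ f^N\in\m^{[Q]}\right\}.
\]
\end{definition}

A polynomial belongs to $\m^{[Q]}$ exactly when each of its monomials has an exponent that is at least $Q$. So extending the field does not change the threshold. Neither does a linear change of coordinates, because $\m^{[Q]}$ is generated by the $Q$-th powers of all linear forms.

We need one standard fact about thresholds (see \cite[Proposition 1.9]{MTW}). For completeness we include a proof, which is a monomial version of the argument for \cite[Lemma 4.4]{KKP}.

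\begin{lemma}\label{standard}
If $\frac NQ\geq\fpt(f)$, then $f^N\in\m^{[Q]}$.
\end{lemma}

\begin{proof}
Suppose that $f^N$ has a monomial $x^a$ with all exponents less than $Q$. Let $x^b$ be a monomial of $f$, and let $T>\deg f$ be a power of $p$. The monomials of $f^{NT}$ are the $T$-th powers of those of $f^N$, while all exponents in $f$ are less than $T$. So no two terms combine when we multiply $f^{NT}$ by $f$. Thus $f^{NT+1}$ has the monomial $x^{Ta+b}$, whose exponents are all less than $QT$.

It follows that $f^{(NT+1)Q'}\notin\m^{[QTQ']}$ for every power $Q'$ of $p$. If $f^{N'}\in\m^{[Q']}$, then $f^{N'QT}$ does lie in this ideal, so $N'QT>(NT+1)Q'$. Hence $\fpt(f)\geq\frac{NT+1}{QT}>\frac NQ$.
\end{proof}

\section{The Lower Bound and the Degrees Attaining It}

This section contains the main part of the proof of Theorem \ref{main}.

\begin{theorem}\label{bound}
A geometrically reduced form $f$ of degree $d\geq2$ satisfies $\fpt(f)\geq\frac1{d-1}$. If equality holds, then $d-1$ is a power of $p$.
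\end{theorem}

The gap mentioned in the introduction comes from the following observation.

\begin{lemma}\label{gap}
Let $f$ be a form of degree $d$, and put $g=f(x_1,\dots,x_{n-1},1)$. If $f^N\in\m^{[Q]}$, then each monomial of $g^N$ has degree at most $dN-Q$ or at least $Q$.
\end{lemma}

\begin{proof}
A monomial $\mu$ of degree $j$ in $g^N$ comes from the monomial $\mu x_n^{dN-j}$ of $f^N$. Some exponent of the latter is at least $Q$, so $dN-j\geq Q$ or $j\geq Q$.
\end{proof}

Below, the \emph{order} of a polynomial is the least degree of its monomials. The zero polynomial has infinite order.

\begin{proof}[Proof of Theorem \ref{bound}]
We may assume that $k$ is algebraically closed. Put $r=d-1$. The hypersurface $f=0$ is reduced, so it has a smooth point,\footnote{Write $f=\pi h$ with $\pi$ irreducible, so that $\pi\nmid h$. As $\pi$ is not a $p$-th power, some partial derivative $\partial\pi$ is nonzero. Then $\pi\nmid h\,\partial\pi$, and the Nullstellensatz gives a point at which $\pi=0$ and $\partial f=h\,\partial\pi\neq0$. This point is not the origin, since $d\geq2$.} and we choose coordinates in which this point is $(0,\dots,0,1)$. Then
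\[
g=f(x_1,\dots,x_{n-1},1)=\ell+(\text{terms of degree at least }2),
\]
where $\ell$ is a nonzero linear form. Since $f$ is squarefree, so is $g$. Since $x_n^2\nmid f$, we have $r\leq\deg g\leq d$.

Suppose that $f^N\in\m^{[Q]}$. As $g^N$ has order $N$, Lemma \ref{gap} gives $N\leq dN-Q$ or $N\geq Q$. In either case $rN\geq Q$. This proves that $\fpt(f)\geq\frac1r$.

\medskip
Now assume that $\fpt(f)=\frac1r$. Fix a power $Q\geq d^3$ of $p$, put $N=\lceil Q/r\rceil$, and write
\[
rN=Q+s,\qquad 0\leq s<r.
\]
Note that $ds<d^2<N\leq Q$. It suffices to show that $s=0$, for then $r$ divides $Q$. So suppose that $s>0$; in particular, $r\geq2$.

By Lemma \ref{standard} we have $f^N\in\m^{[Q]}$. Let $v$ be the sum of the terms of $g^N$ of degree less than $Q$, and put $w=g^N-v$. Then $v$ has order at least $N$, and $w$ has order at least $Q$. By Lemma \ref{gap},
\[
\deg v\leq dN-Q=N+s.
\]
Since $(v+w)^r=g^Qg^s$ and $g^Q=\ell^Q+(g-\ell)^Q$, we have
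\[
v^r-\ell^Qg^s\;=\;(g-\ell)^Qg^s-\sum_{i=1}^r\binom ri v^{r-i}w^i.
\]
The left side has degree at most $r(N+s)=Q+ds$. On the right, the first term has order at least $2Q$, and each term of the sum has order at least $Q+(r-1)N$. So the right side has order at least $Q+N$. Because $N>ds$, both sides vanish:
\begin{equation}\label{key}
v^r=\ell^Qg^s.
\end{equation}

Being squarefree of degree at least $2$, the polynomial $g$ has an irreducible factor that does not divide $\ell$. This factor occurs exactly $s$ times on the right of \eqref{key}, and a multiple of $r$ times on the left. This contradicts $0<s<r$.
\end{proof}

\section{The Extremal Forms}

To finish the proof of Theorem \ref{main}, it remains to say which forms attain the bound.

\begin{theorem}\label{forms}
A geometrically reduced form $f$ of degree $d\geq2$ has $\fpt(f)=\frac1{d-1}$ if and only if $q=d-1$ is a power of $p$ and $f\in\m^{[q]}$.
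\end{theorem}

\begin{proof}
If $\fpt(f)=\frac1q$, then $q$ is a power of $p$ by Theorem \ref{bound}, and Lemma \ref{standard} with $N=1$ gives $f\in\m^{[q]}$. Conversely, if $q$ is a power of $p$ and $f\in\m^{[q]}$, then $\fpt(f)\leq\frac1q$ by definition, and Theorem \ref{bound} gives the opposite inequality.
\end{proof}

\begin{remark}
The restriction on degrees fails for non-reduced forms, as noted in \cite[Remark 3.2]{KKP}: the form $x_1x_2^{d-1}$ has threshold $\frac1{d-1}$ for every $d\geq 2$ and every $p$. For this form we have $g=\ell$ and $v=\ell^N$. So \eqref{key} still holds, but $g$ has no second factor with which to constrain $s$.
\end{remark}

{\small
\begin{thebibliography}{HNWZ16}

\bibitem[Bai26]{Baily}
B.~Baily, \emph{Extremal $F$-thresholds in regular local rings}, preprint (2026), arXiv:2601.19885.

\bibitem[HNWZ16]{HNWZ}
D.~J. Hern\'andez, L.~N\'u\~nez-Betancourt, E.~E. Witt, and W.~Zhang, \emph{$F$-pure thresholds of homogeneous polynomials}, Michigan Math. J. \textbf{65} (2016), arXiv:1404.3772.

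\bibitem[HT17]{HT}
D.~J. Hern\'andez and P.~Teixeira, \emph{$F$-threshold functions: syzygy gap fractals and the two-variable homogeneous case}, J. Symbolic Comput. \textbf{80} (2017), arXiv:1404.5871.

\bibitem[KKP+22]{KKP}
Z.~Kadyrsizova, J.~Kenkel, J.~Page, J.~Singh, K.~E. Smith, A.~Vraciu, and E.~E. Witt, \emph{Lower bounds on the $F$-pure threshold and extremal singularities}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), arXiv:2009.13679.

\bibitem[MTW05]{MTW}
M.~Musta\c{t}\u{a}, S.~Takagi, and K.-i. Watanabe, \emph{$F$-thresholds and Bernstein--Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, pp.~341--364.

\bibitem[R\'ed73]{Redei}
L.~R\'edei, \emph{Lacunary polynomials over finite fields}, North-Holland, Amsterdam, 1973.

\bibitem[Svo26]{Svoray}
Y.~Svoray, \emph{Bounds on the $F$-pure threshold of isolated hypersurface singularities}, preprint (2026), arXiv:2606.04014.

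\bibitem[TW04]{TW}
S.~Takagi and K.-i. Watanabe, \emph{On $F$-pure thresholds}, J. Algebra \textbf{282} (2004), 278--297.

\end{thebibliography}
}

\end{document}
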